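\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{choice}[theorem]{Choice}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator*{\hocolim}{hocolim}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cP{\mathcal P}\def\cW{\mathcal W}\def\cZ{\mathcal Z}
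\def\CC{\mathbb C}\def\FF{\mathbb F}\def\ZZ{\mathbb Z}
\def\fc{\mathfrak c}\def\ff{\mathfrak f}\def\fg{\mathfrak g}
\def\bY{\mathbf Y}\def\bZ{\mathbf Z}
\def\del{\partial}
\def\Sbar{\overline{\Symp}_c}\def\Abar{\overline{\Aut}}

\title{Continuous and coherent actions of symplectic homeomorphisms on wrapped Fukaya categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oh and Tanaka proved that Liouville automorphisms, in the smooth topology, act continuously and coherently on the wrapped Fukaya category. In the graded Weinstein setting, we replace the smooth topology by the $C^0$ topology. In dimension at least four, the $C^0$ closure of the compactly supported symplectomorphism group acts coherently on the wrapped category of any graded Weinstein sector. This action factors through a discrete group, so the symplectic mapping class group also acts coherently. For a Weinstein manifold and $\FF_2$ coefficients, we extend the action of all grading-preserving Liouville automorphisms to a continuous, equivariant map on their $C^0$ closure.
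\end{abstract}

\tableofcontents

\section{Introduction}

Wrapped Fukaya categories are built from solutions of a differential equation, so only differentiable maps act on them in an evident way. The main theorem of Oh and Tanaka~\cite{OT} organizes this action into an $A_\infty$ homomorphism from the group of Liouville automorphisms, with its smooth topology, to the automorphisms of the wrapped category. Their theorem suggests two questions.

The first is whether the derivatives matter. One would like $C^0$ limits of symplectomorphisms to act as well. But a $C^0$-small symplectomorphism comes with no isotopy to the identity, so it is not even clear that it induces the identity functor.

The second is how much of the topology of the group the action remembers. Isotopic automorphisms induce isomorphic functors. For a mapping class group to act coherently, these isomorphisms must be chosen compatibly. The obstructions take values in non-positive Hochschild cohomology, which is often very large.

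\begin{notation}\label{not.main}
Throughout, $M$ is a connected, graded Weinstein manifold of dimension $2n>0$, and $\overline M=M\cup\del_\infty M$ is its compactification along the Liouville flow. The {\em $C^0$ topology} is the topology of uniform convergence on $\overline M$. We let $\Symp_c(M)$ be the group of compactly supported symplectomorphisms, and $\Aut(M)$ the group of Liouville automorphisms preserving the homotopy class of the grading. Their closures in $\Homeo(\overline M)$ are denoted
\[
\Sbar(M),\qquad \Abar(M)
\]
and carry the $C^0$ topology. Coefficients lie in a principal ideal domain $R$, for example $\ZZ$.
\end{notation}

\begin{theorem}\label{thm.A}
Let $n\geq2$, and let $\Lambda\subset\del_\infty M$ be the core of a possibly empty Weinstein hypersurface. There is an $A_\infty$ homomorphism
\[
\Sbar(M)\to\Aut(\cW(M,\Lambda))
\]
which restricts to the pushforward action on the discrete group $\Symp_c(M)$. It factors through a discrete quotient group of $\Sbar(M)$.
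\end{theorem}

Every Weinstein sector $X$ arises, up to deformation, from such a pair $(M,\Lambda)$, with $\cW(X)\simeq\cW(M,\Lambda)$. Thus the theorem applies to sectors. For compactly supported maps, it gives the conclusion of~\cite{OT} for a larger group and a coarser topology. Its last sentence answers the second question, because a compactly supported isotopy is a continuous path in $\Sbar(M)$:

\begin{cor}\label{cor.mcg}
The pushforward action descends to an $A_\infty$ homomorphism
\[
\pi_0\Symp_c(M)\to\Aut(\cW(M,\Lambda)).
\]
\end{cor}

Next we drop the support condition. An element of $\Abar(M)$ can act on $\del_\infty M$ by a non-smooth contact homeomorphism. Below, $\Aut(\cW(M))/\ZZ$ is the homotopy quotient by the shift functor.

\begin{theorem}\label{thm.B}
Let $R=\FF_2$. There is a map of spaces
\[
\Abar(M)\to\Aut(\cW(M))/\ZZ,
\]
equivariant for the left actions of the discrete group of graded Liouville automorphisms. The induced function $\Abar(M)\to\pi_0\Aut(\cW(M))/\ZZ$ is a locally constant group homomorphism, and it sends each $\phi\in\Aut(M)$ to its pushforward functor. In particular, every sufficiently $C^0$-small element of $\Aut(M)$ acts by a shift.
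\end{theorem}

Since $\pi_{k+1}\Aut(\cW)\cong HH^{-k}(\cW)$ for $k\geq1$~\cite{Toen}, we obtain $C^0$ analogues of the higher Seidel homomorphisms of~\cite{OT}.

\begin{cor}
For $R=\FF_2$ and $k\geq1$, the map above induces homomorphisms
\[
\pi_{k+1}\Abar(M)\to HH^{-k}(\cW(M)).
\]
\end{cor}

In contrast with Theorem~\ref{thm.A}, the map of Theorem~\ref{thm.B} need not factor through a discrete space (Example~\ref{ex.circle}).

\begin{remark}[Earlier work]
Several works extend the functoriality of Fukaya categories within the smooth setting. Lazarev, Sylvan and Tanaka~\cite{LST} show that stabilized spaces of sectorial embeddings act coherently. Hu and Shende~\cite{HS} obtain equivalences from symplectomorphisms of Weinstein manifolds with no condition at infinity. Abouzaid, Groman and Varolgunes~\cite{AGV} construct strict actions of symplectomorphisms of closed manifolds.

On the $C^0$ side, the closest work we know is that of Jannaud~\cite{J1,J2}. He uses the continuity of Floer barcodes to detect Dehn twists in the $C^0$ mapping class group. Those arguments concern Floer complexes of pairs of Lagrangians, whereas we need control over functors and the homotopies between them. For surfaces, a coherent action of the mapping class group on the topological Fukaya category is due to Dyckerhoff and Kapranov~\cite{DK}.
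\end{remark}

\subsection{Future directions}

The statement one would most like is that $\Abar(M)$ acts coherently, up to shifts, for every graded Liouville sector. We do not prove this. Our arguments need the Weinstein hypothesis and the $\ZZ$-grading. Even with these, we do not promote the map of Theorem~\ref{thm.B} to an $A_\infty$ homomorphism. That map is built from an iterated Lefschetz fibration, and what is missing is a coherent comparison between different choices of fibration.

We also do not identify our maps, on smooth families, with the map that Oh and Tanaka define by Floer theory in bundles. See Remark~\ref{rem.compare}.

\subsection{Outline of proofs}

Present $M$ as a Lefschetz fibration and place stops at two fibers. The resulting category $\cC$ is obtained from a subcategory $\cC_0$, which lives arbitrarily far out in the cylindrical end, by adjoining thimbles one at a time. Each thimble $T$ has a dual thimble $T'$, and $\hom(T',T)$ is concentrated in degree $n$. We show that, for this reason, adjoining $T$ creates no new automorphisms (Proposition~\ref{prop.rigid}).

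It follows that the automorphisms of $\cC$ fixing $\cC_0$ form a discrete group, so no higher coherences need to be constructed. It also follows that such an automorphism is trivial if it preserves the filtration by thimbles. That filtration comes from a chain of subsectors, so every $C^0$-small map preserves it. Removing the stops proves Theorem~\ref{thm.A}.

For Theorem~\ref{thm.B} we repeat the construction in the fiber, down to dimension zero. This gives a tower of subsectors whose diagram of categories has no automorphisms other than shifts. A position of this tower in $M$ then determines an autoequivalence up to shift, and homeomorphisms move the tower continuously.

\begin{remark}
Thimbles and their duals come from Seidel's Picard--Lefschetz theory~\cite{Seidel}, and Fukaya, Seidel and Smith~\cite{FSS} used them to recognize objects. Section~\ref{sec.rigid} is a non-linear counterpart of Happel's exact sequence for one-point extensions~\cite{Happel}. The sandwich argument of Lemma~\ref{lem.sandwich} is standard; see for example~\cite{GPS2,HS}. Recovering a space of maps from a poset of subsets is an idea from manifold calculus~\cite{Weiss}.
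\end{remark}

\subsection{Conventions}

We use the wrapped categories and wrapping conventions of~\cite{GPS1,GPS2}. Branes are graded and carry Pin structures unless $2=0$ in $R$. The background class is zero. ``Weinstein'' is understood up to deformation, and cores are taken for generic Weinstein structures, so that they are mostly Legendrian.

We write $\cP(X,\ff)=\Perf\cW(X,\ff)$. These are objects of the $\infty$-category of idempotent-complete, pretriangulated $R$-linear $A_\infty$-categories, which may be modeled by dg-categories. Note that $\Aut(\cW)$ is the union of those components of $\Aut(\Perf\cW)$ that preserve $\cW$. A space is {\em discrete} if its components are contractible.

\section{Geometric background}

\subsection{Automorphisms and subsectors}

A Liouville automorphism is a diffeomorphism $\phi$ for which $\phi^*\lambda-\lambda$ has a compactly supported primitive. It commutes with the Liouville flow near infinity, so it extends to $\overline M$.

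\begin{lemma}\label{lem.lift}
If $n\geq2$, each $\phi\in\Symp_c(M)$ is a Liouville automorphism and has a unique graded lift that is trivial near infinity.
\end{lemma}

\begin{proof}
Since $M$ has the homotopy type of an $n$-complex, $H^1_c(M)\cong H_{2n-1}(M)=0$ with integer or real coefficients. So $\phi^*\lambda-\lambda$ has a compactly supported primitive. The grading and its pullback differ by a map $M\to S^1$ equal to $1$ near infinity, and this map has a unique compactly supported real lift.
\end{proof}

We always use these lifts. By uniqueness, they respect composition.

\begin{notation}
For $Y\subset M$, let $\overline Y$ be its closure in $\overline M$. We write $Y\Subset Y'$ if $\overline Y$ lies in the interior of $\overline{Y'}$, taken in $\overline M$. For fixed $Y$ and $Y'$, the conditions $h(Y)\Subset Y'$ and $Y\Subset h(Y')$ are open conditions on $h\in\Homeo(\overline M)$.
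\end{notation}

\subsection{Lefschetz fibrations as chains of sectors}

Let $N$ be a Weinstein manifold of dimension $2d>0$. By Giroux and Pardon~\cite[Theorem 1.10]{GP}, $N$ is deformation equivalent, and hence Liouville isomorphic, to the total space of an abstract Weinstein Lefschetz fibration. That is, there is a Weinstein domain $F_0$, with completion $F$, containing exact Lagrangian spheres $V_1,\dots,V_m$, such that $N$ is obtained from $F\times\CC$ by attaching critical handles along Legendrian lifts of the $V_i$.

\begin{construction}\label{con.lef}
Choose widely spaced numbers $0<q_0<\dots<q_m$. Deform the Liouville form on $\CC$ so that the strip $0\leq\operatorname{Re}\leq q_m$ is $T^*[0,q_m]$. Attach the $i$th handle along the upper end of this strip, over the middle of $(q_{i-1},q_i)$. The walls $\operatorname{Re}=0$ and $\operatorname{Re}=q_i$ persist in $N$. Let $H^i\subset N$ be the part to the left of the wall at $q_i$, and let $X^i$ be the part between the walls at $0$ and $q_i$. We obtain strict inclusions of Weinstein sectors
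\begin{equation}\label{eq.chain}
F\times T^*[0,q_0]=X^0\subset X^1\subset\dots\subset X^m\subset N.
\end{equation}
\end{construction}

\begin{recollection}\label{rec.lef}
We use the following standard features of this picture~\cite{Giroux,GP,GPS1,GPS2,Seidel}.
\begin{enumerate}
\item\label{L.book} The contact manifold $\del_\infty N$ is an open book with page $F_0$. Let $F_-$ and $F_+$ be the pages at the far left and far right, with cores $\fc_-$ and $\fc_+$. Each $\del_\infty H^i$ is an arc of pages around $F_-$. Up to deformation, $H^m$ is the complement in $N$ of a standard neighborhood of $F_+$, and $X^i$ is the complement in $H^i$ of a standard neighborhood of $F_-$. The sector $H^i$ is the Fukaya--Seidel sector of $(F_0;V_1,\dots,V_i)$.

\item\label{L.thimbles} Strictly between the walls at $q_{i-1}$ and $q_i$ lie an upward thimble $T_i$ and a downward thimble $T_i'$. Up to isotopy, $T_i$ is the cocore of the handle, and $T_i'$ is its core continued by the cylinder over $V_i$. They are cylindrical Lagrangian disks meeting transversely at one point. Their boundaries are Legendrian lifts of embedded spheres in a page, and occur along the Reeb flow in the cyclic order
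\[
F_-,\ \del_\infty T_1,\dots,\del_\infty T_m,\ F_+,\ \del_\infty T'_m,\dots,\del_\infty T'_1.
\]

\item\label{L.shrink} A standard neighborhood of a page has the form $(F_0\times[-a,a],\,d\theta+\lambda_F)$. The contact vector field $-Z_F-\theta\del_\theta$ shrinks it to the core. Its complement in $\del_\infty N$ is contact isotopic to a standard neighborhood of any other page.

\item\label{L.end} Take the part of the symplectization of a standard neighborhood that lies above a given level, and round its corners. The result is a subsector of $N$. It is the piece removed in~\cite[Definition 2.14]{GPS1}.
\end{enumerate}
\end{recollection}

\section{Imported results}

\subsection{Partially wrapped Fukaya categories}

\begin{recollection}\label{rec.W}
The following results are due to Ganatra, Pardon and Shende.
\begin{enumerate}
\item\label{W.functor} The assignment $(X,\ff)\mapsto\cW(X,\ff)$ is a functor on the ordinary category of graded, stopped Liouville sectors and their inclusions. An inclusion need preserve the Liouville form only up to the differential of a compactly supported function, and it may shrink the stop. In particular, discrete groups of graded automorphisms act; we call this the {\em pushforward action}. Trivial inclusions induce equivalences~\cite[Section 2]{GPS2}.

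\item\label{W.core} One obtains equivalent categories by removing a standard neighborhood of a Liouville hypersurface, or by stopping at that neighborhood, at the hypersurface, or at its core. The equivalences are the pushforward functors~\cite[Sections 1.1 and 2]{GPS2}.

\item\label{W.wrap} Let $L_t$, $t\geq0$, be a positive isotopy avoiding the stop, such that $\del_\infty L_t$ eventually leaves each compact subset of the complement of the stop. Then $H^*\hom(L_0,K)=\operatorname{colim}_t HF^*(L_t,K)$. The maps in this system are isomorphisms for as long as $\del_\infty L_t$ avoids $\del_\infty K$. One may instead wrap $K$ negatively. For a small positive pushoff, $HF^*(L^+,L)\cong H^*(L)$. See~\cite[Section 3]{GPS1}.

\item\label{W.removal} If $\fg\supset\ff$ and $\fg\setminus\ff$ is mostly Legendrian, then $\cW(X,\fg)\to\cW(X,\ff)$ is the quotient by the linking disks of $\fg\setminus\ff$~\cite[Theorem 1.20]{GPS2}.

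\item\label{W.exit} Given an inclusion of sectors $Y\subset X$, add a stop to $X$ along the exit set of $\del\del_\infty Y$, where the Reeb flow leaves $\del_\infty Y$. The functor from $\cW(Y)$ to the resulting category is fully faithful. This is the criterion for forward stopped inclusions in~\cite{GPS2}.

\item\label{W.gen} The wrapped category of a Fukaya--Seidel sector is generated by its thimbles~\cite[Corollary 1.17]{GPS2}. It is zero if there are none.

\item\label{W.stab} For a Weinstein sector $X$, the K\"unneth functor $\cP(X)\to\cP(X\times T^*[0,1])$ is an equivalence, natural for strict inclusions. See~\cite[Theorems 1.5 and 1.13]{GPS2} and~\cite[Section 1]{LST}.
\end{enumerate}
\end{recollection}

\subsection{Homotopy types from open covers}

\begin{recollection}[{\cite[Theorem A.3.1]{Lurie}}]\label{rec.svk}
Let $z\mapsto U_z$ be an order-preserving map from a poset to the open subsets of a space $S$. Suppose that for each $x\in S$, the poset $\{z:x\in U_z\}$ is weakly contractible. Then $\hocolim_zU_z\to S$ is a weak homotopy equivalence.
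\end{recollection}

\section{Rigid functors}\label{sec.rigid}

This section is purely algebraic. Given functors from $\cB$ to $\cC$ and $\cD$, we let $\Map_\cB(\cC,\cD)$ be the space of functors under $\cB$. We let $\Aut_\cB(\cC)$ be the group of autoequivalences under $\cB$.

\subsection{Chains of rigid functors}

\begin{defn}
A functor $\cB\to\cC$ is {\em rigid} if $\Aut_\cB(\cC)$ is contractible.
\end{defn}

\begin{example}\label{ex.loc}
A localization, followed by idempotent completion, is rigid by its universal property.
\end{example}

\begin{lemma}\label{lem.chain}
Let $\cC_0\to\dots\to\cC_m$ be a chain of rigid functors.
\begin{enumerate}
\item\label{chain.mono} Restriction from the automorphisms of the whole diagram to $\Aut(\cC_0)$ is an inclusion of connected components.
\item\label{chain.discrete} If the functors are fully faithful, then $\Aut_{\cC_0}(\cC_m)$ is discrete.
\end{enumerate}
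\end{lemma}

\begin{proof}
Forgetting the last term of $\cC_0\to\dots\to\cC_i$ is a homomorphism of automorphism groups with homotopy kernel $\Aut_{\cC_{i-1}}(\cC_i)\simeq\ast$. This proves the first claim.

For the second, consider the fiber sequences, based at the inclusions,
\[
\Map_{\cC_{i-1}}(\cC_i,\cC_m)\to\Map_{\cC_0}(\cC_i,\cC_m)\to\Map_{\cC_0}(\cC_{i-1},\cC_m).
\]
Since $\cC_i\to\cC_m$ is fully faithful, $\Map_{\cC_{i-1}}(\cC_i,\cC_i)$ is a union of components of the fiber. So the base component of the fiber is contractible. By induction on $i$, so is the base component of the middle term. Taking $i=m$ shows that the identity component of the group $\Aut_{\cC_0}(\cC_m)$ is contractible.
\end{proof}

\subsection{Adjoining a thimble}

\begin{defn}\label{def.ext}
Let $d\geq1$. A fully faithful functor $\cB\to\cC$ is a {\em $d$-extension} if there are objects $T,T'\in\cC$ such that:
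\begin{enumerate}
\item[(E1)] $\cB$ and $T$ split-generate $\cC$;
\item[(E2)] $\hom(T,b)\simeq0$ and $\hom(b,T')\simeq0$ for all $b\in\cB$;
\item[(E3)] $\hom(T,T)\simeq R$, $\hom(T,T')\simeq R$, and $\hom(T',T)\simeq R[-d]$.
\end{enumerate}
\end{defn}

Fix a $d$-extension, and complete a generator of $\hom(T,T')$ to an exact triangle
\begin{equation}\label{eq.triangle}
P\xrightarrow{a}T\to T'.
\end{equation}

\begin{lemma}\label{lem.P}
\begin{enumerate}
\item\label{P.rep} $P$ lies in $\cB$, and $a_*:\hom(b,P)\to\hom(b,T)$ is a quasi-isomorphism for all $b\in\cB$.
\item\label{P.end} $\hom(P,P)\simeq R\oplus R[1-d]$.
\item\label{P.shift} An autoequivalence of $\cC$ that carries $\cB$ onto $\cB$ sends $T$ to a shift of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the objects $x$ for which $\hom(T,x)$ is perfect and the cone of $\hom(T,x)\otimes T\to x$ lies in $\cB$. They form a thick subcategory containing $\cB$ and $T$, so by (E1) they exhaust $\cC$. Taking $x=T'$ gives $P\in\cB$. The claim about $a_*$ follows from (E2).

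Hence $\hom(P,P)\simeq\hom(P,T)$, which is the cone of a map $\hom(T',T)\to\hom(T,T)$. Any map $R[-d]\to R$ is zero, and this gives the second claim.

Let $x$ be the image of $T$ under an autoequivalence as in the third claim. Then $x$ is left orthogonal to $\cB$, and hence so is the cone above. That cone also lies in $\cB$, so it vanishes. Thus $x\simeq W\otimes T$ for a perfect complex $W$, and $W^\vee\otimes W\simeq\hom(x,x)\simeq R$. Over a principal ideal domain, such a $W$ is a shift of $R$.
\end{proof}

\begin{lemma}\label{lem.universal}
Evaluation on $a$ identifies $\Map_\cB(\cC,\cC)$ with the space of pairs $(t,a')$, where $t\in\cC$ and $a':P\to t$.
\end{lemma}

\begin{proof}
Take a cofibrant dg model of $\cB$. Freely adjoin an object $\tau$ and a closed morphism $\alpha:P\to\tau$ of degree zero. The result $\cB'$ is the homotopy pushout of $\cB\leftarrow R\to R\langle\bullet\to\bullet\rangle$. So extending a functor from $\cB$ to $\cB'$ amounts to choosing a morphism out of the image of $P$.

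The morphism complexes within $\cB$ are unchanged in $\cB'$, and the others are
\[
\hom(b,\tau)=\alpha\circ\hom(b,P),\qquad\hom(\tau,b)=0,\qquad\hom(\tau,\tau)=R.
\]
By (E2), (E3) and Lemma~\ref{lem.P}\eqref{P.rep}, the functor $\cB'\to\cC$ sending $\alpha$ to $a$ is fully faithful. By (E1), it induces an equivalence $\Perf\cB'\simeq\cC$.
\end{proof}

\begin{prop}\label{prop.rigid}
A $d$-extension is rigid if $d\geq2$. It is also rigid if $d=1$, $R=\FF_2$, and $P$ is a direct sum of two non-zero objects.
\end{prop}

\begin{proof}
In both cases, every unit of $H^0\hom(P,P)$ is a scalar. Indeed, by Lemma~\ref{lem.P}\eqref{P.end}, this algebra is $R$ in the first case and $\FF_2\times\FF_2$ in the second.

We first show that $\Aut_\cB(\cC)$ is connected. Let $(t,a')$ correspond to one of its points. By Lemma~\ref{lem.P}\eqref{P.shift}, we may take $t=T[s]$. Being the image of $a$ under an equivalence that fixes $\cB$, the map $a'$ induces quasi-isomorphisms $\hom(b,P)\simeq\hom(b,t)$ for $b\in\cB$. For $b=P$, we find
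\[
\hom(P,P)\simeq\hom(P,T)[s]\simeq\hom(P,P)[s].
\]
This complex is bounded and non-zero, so $s=0$. Then $a'\simeq a\circ u$ for some $u:P\to P$, and $u$ is invertible by the Yoneda lemma in $\cB$. So $u$ is a scalar, and multiplying $T$ by that scalar gives an isomorphism $(T,a)\simeq(T,a')$.

By Lemma~\ref{lem.universal}, the loop space of $\Aut_\cB(\cC)$ is the automorphism space of $(T,a)$. The endomorphism space of $(T,a)$ is the homotopy fiber over $a$ of $a^*:\Map(T,T)\to\Map(P,T)$. By~\eqref{eq.triangle}, this fiber is equivalent to $\Map(T',T)$. Its homotopy groups $H^{-k}\hom(T',T)$, $k\geq0$, vanish by (E3).
\end{proof}

\section{The action of compactly supported maps}

\subsection{The wrapped categories of a Lefschetz fibration}

Let $N$ be graded and presented as in Construction~\ref{con.lef}. Let $\Lambda\subset\del_\infty N$ be the core of a possibly empty Weinstein hypersurface.

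\begin{choice}\label{choice.Lambda}
We arrange that $\Lambda$ lies in the upper end of the strip over $(0,q_0)$. In the cyclic order, it then comes after $F_-$ and before $\del_\infty T_1$.

This is possible for the following reason. The sets $\Lambda$ and $\fc_+$ are covered by countably many manifolds of dimension at most $d-1$, inside a manifold of dimension $2d-1$. So a generic small contact isotopy makes them disjoint. By Recollection~\ref{rec.lef}\eqref{L.shrink}, a further contact isotopy moves $\Lambda$ into a small neighborhood of a page in the desired region. These isotopies extend to Liouville automorphisms, which we absorb into the identification of $N$ with the model.

Put $\ff=\fc_-\cup\Lambda$ and $\fg=\ff\cup\fc_+$. Using Recollection~\ref{rec.lef}\eqref{L.end}, we also choose subsectors
\[
H^0\Supset E_1\Supset E_2\Supset\cdots
\]
lying over standard neighborhoods of a page. We take them so that each contains $\ff$ at infinity, and so that each compact subset of $N$ is disjoint from some $E_k$.
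\end{choice}

\begin{lemma}\label{lem.ff}
If $Y$ is one of the $H^i$ or $E_k$, then $\cP(Y,\ff)\to\cP(N,\fg)$ is fully faithful.
\end{lemma}

\begin{proof}
Use Recollection~\ref{rec.W}\eqref{W.core} to trade $\ff$ for sectorial boundary in both $Y$ and $N$. The exit set of the remaining boundary of $Y$ is a page $F_e$ between $\Lambda$ and $F_+$. By Recollection~\ref{rec.W}\eqref{W.exit}, $\cP(Y,\ff)\to\cP(N,\ff\cup F_e)$ is fully faithful.

Let $K$ be the union of the pages from $F_e$ to $F_+$. It is a thickened page, disjoint from the interior of $\del_\infty Y$. Hence
\[
\cP(N,\ff\cup F_e)\leftarrow\cP(N,\ff\cup K)\to\cP(N,\fg)
\]
are equivalences under $\cP(Y,\ff)$.
\end{proof}

\begin{notation}
We regard $\cC_i=\cP(H^i,\ff)$ as a full subcategory of $\cP(N,\fg)$. By Recollections~\ref{rec.lef}\eqref{L.book} and~\ref{rec.W}\eqref{W.core}, $\cC_m$ is all of $\cP(N,\fg)$.
\end{notation}

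\begin{lemma}\label{lem.gen}
The category $\cC_i$ is split-generated by $\cC_0$ and $T_1,\dots,T_i$. Each functor $\cP(E_k,\ff)\to\cC_0$ is an equivalence.
\end{lemma}

\begin{proof}
By Recollection~\ref{rec.W}\eqref{W.removal} and~\eqref{W.gen}, the quotient of $\cW(H^i,\ff)$ by the linking disks of $\ff$ is generated by $T_1,\dots,T_i$. So these thimbles and the linking disks split-generate $\cC_i$. The linking disks can be taken inside $E_k\subset H^0$. Together with Lemma~\ref{lem.ff}, this gives both claims.
\end{proof}

\begin{prop}\label{prop.ext}
Each inclusion $\cC_{i-1}\to\cC_i$ is a $d$-extension, with $T=T_i$ and $T'=T_i'$ suitably graded.
\end{prop}

\begin{proof}
Condition (E1) is Lemma~\ref{lem.gen}. For the others we compute in $\cW(N,\fg)$.

Move $\del_\infty T_i$ by the Reeb flow into a half $F_0\times[-a,0)$ of a standard neighborhood of $F_+$, lying beyond all the upward thimbles. There is room for this because the $q_j$ are widely spaced. Then follow the flow of $-Z_F-\theta\del_\theta$, whose contact Hamiltonian $-\theta$ is positive. This isotopy is positive and converges into $\fc_+$, so Recollection~\ref{rec.W}\eqref{W.wrap} applies.

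By the cyclic order in Recollection~\ref{rec.lef}\eqref{L.thimbles}, the isotopy avoids $\fg$, $\del_\infty H^{i-1}$ and $\del_\infty T_i'$. After time zero it also avoids $\del_\infty T_i$, because $\del_\infty T_i$ is the lift of an embedded sphere. So for any brane $b$ in $H^{i-1}$,
\[
H^*\hom(T_i,b)=HF^*(T_i,b)=0,
\]
the two Lagrangians being disjoint. Likewise $H^*\hom(T_i,T_i)=H^*(T_i)=R$ and $H^*\hom(T_i,T_i')=HF^*(T_i,T_i')$.

In the same way, wrap $T_i'$ negatively into $\fc_+$. This avoids $\del_\infty H^{i-1}$, so $\hom(b,T_i')\simeq0$. Finally, wrap $T_i'$ positively into $\fc_-$. This takes place in the lower half of the open book, so it avoids $\Lambda$ and $\del_\infty T_i$. Thus $H^*\hom(T_i',T_i)=HF^*(T_i',T_i)$.

The single point of $T_i\cap T_i'$ generates both $HF^*(T_i,T_i')$ and $HF^*(T_i',T_i)$, and its two degrees add up to $d$. Grading $T_i'$ so that the first degree is zero gives (E3).
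\end{proof}

\begin{example}\label{ex.surface}
Let $d=1$ and $\Lambda=\emptyset$, so that $\cC_i\simeq\cP(X^i)$. Then $T_i$ and $T_i'$ are crossing arcs, and the object $P$ of~\eqref{eq.triangle} is given by resolving the crossing. Thus $P\simeq P'\oplus P''$, where $P'$ and $P''$ are graded arcs parallel to the two boundary components of $X^{i-1}$ joined by the $i$th handle. Each arc connects two different intervals at infinity, so it has endomorphism algebra $R$ and is non-zero. By Lemma~\ref{lem.P}\eqref{P.end}, $P'$ and $P''$ are mutually orthogonal.
\end{example}

\subsection{Proof of Theorem~\ref{thm.A}}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
Take $N=M$, so that $d=n\geq2$. All the functors in
\begin{equation}\label{eq.Achain}
\cC_0\to\cC_1\to\dots\to\cC_m\to\cP(M,\Lambda)
\end{equation}
are rigid. For the last, use stop removal and Example~\ref{ex.loc}. For the others, use Propositions~\ref{prop.rigid} and~\ref{prop.ext}.

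Let $\cA$ be the group of automorphisms under $\cC_0$ of the arrow $\cC_m\to\cP(M,\Lambda)$. Because this arrow is rigid, $\cA$ is a union of components of $\Aut_{\cC_0}(\cC_m)$. So $\cA$ is discrete, by Lemma~\ref{lem.chain}\eqref{chain.discrete}. By construction it has an $A_\infty$ homomorphism to $\Aut(\cP(M,\Lambda))$.

{\em Step 1: The pushforward action lifts to $\cA$.} Let $G=\Symp_c(M)$, regarded as a discrete group. By Lemma~\ref{lem.lift}, it acts on $(M,\fg)\to(M,\Lambda)$. Let $G_k$ be the subgroup of elements supported away from $E_k$. It acts on the diagram
\[
(E_{k+1},\ff)\to(E_k,\ff)\to(M,\fg)\to(M,\Lambda),
\]
and its action on the first two terms is trivial. Apply $\cP$ and Lemma~\ref{lem.gen}. The last three terms give a lift $\rho_k:BG_k\to B\cA$ of the pushforward action. The whole diagram gives a homotopy of lifts between $\rho_k$ and the restriction of $\rho_{k+1}$. Since $G=\bigcup G_k$, the space $BG$ is the mapping telescope of the $BG_k$. We obtain a lift $BG\to B\cA$, which amounts to an ordinary homomorphism $\rho:G\to\pi_0\cA$. Let $\Gamma$ be its image.

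{\em Step 2: The kernel of $\rho$ is $C^0$-open.} Let $U\subset\Homeo(\overline M)$ consist of those $h$ with $h^{\pm1}(T_i)\Subset H^i$ for all $i$. This is an open neighborhood of the identity. If $\phi\in G\cap U$, then $\phi^{\pm1}(T_i)$ are objects of $\cC_i$. By Lemma~\ref{lem.gen}, $\rho(\phi)$ carries each $\cC_i$ onto itself. It therefore defines an automorphism of the whole diagram~\eqref{eq.Achain} under $\cC_0$. By Lemma~\ref{lem.chain}\eqref{chain.mono}, the space of such automorphisms is contractible. Thus $\rho(\phi)=1$.

{\em Step 3: Extension to the closure.} Choose an open neighborhood $V$ of the identity with $V^{-1}V\subset U$. For $h\in\Sbar(M)$, define $\bar\rho(h)=\rho(\phi)$ for any $\phi\in G\cap hV$. By Step 2, this is well defined, locally constant, and equal to $\rho$ on $G$. It is a homomorphism because $G$ is dense. We obtain $A_\infty$ homomorphisms
\[
\Sbar(M)\xrightarrow{\bar\rho}\Gamma\to\cA\to\Aut(\cP(M,\Lambda)).
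\]
Each element of $\Gamma$ acts as the pushforward by some symplectomorphism, so it preserves $\cW(M,\Lambda)$. Hence the composite lands in $\Aut(\cW(M,\Lambda))$.
\end{proof}

\begin{remark}\label{rem.compare}
Suppose an action of $\Symp_c(M)$, in its smooth topology, lifts to $\cA$ and extends the lift of Step 1. Since $\cA$ is discrete, that action agrees with ours. So a comparison with~\cite{OT} reduces to showing that their construction is natural for the inclusions in Step 1. We have not checked this, and nothing here depends on it.
\end{remark}

\section{Automorphisms that move infinity}

In this section $R=\FF_2$.

\subsection{A rigid tower of subsectors}

\begin{construction}\label{con.tower}
Apply the Giroux--Pardon theorem to $M$, then to its fiber, and so on. We obtain Weinstein manifolds $N_n=M,N_{n-1},\dots,N_0$, where $N_{d-1}$ is the fiber of $N_d$ and $N_0$ is a finite set. Handles of index at least two do not change $\pi_0$, so $N_d$ is connected for $d\geq1$.

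Working upward from $d=1$, model each $N_d$ by Construction~\ref{con.lef}, using the model already chosen for its fiber. Multiply the chain~\eqref{eq.chain} for $N_d$ by $T^*[0,1]^{n-d}$. The resulting chain runs from $N_{d-1}\times T^*[0,1]^{n-d+1}$ to $N_d\times T^*[0,1]^{n-d}$, so these chains can be concatenated. Round corners and shrink each term slightly, starting from the smallest. This gives subsectors
\[
\bY=(Y_0\Subset Y_1\Subset\dots\Subset Y_r=M),
\]
which we grade by restriction from $M$. The components of $Y_0$ are indexed by $N_0$.

Flowing the boundaries inward and outward for a short time gives chains $\bY^t$ for $|t|\leq1$, with $\bY^0=\bY$ and $Y^t_r=M$. For $s<t$, the inclusion $Y^s_j\Subset Y^t_j$ is trivial. Moreover $\bigcap_{t>0}\overline{Y^t_j}=\overline{Y_j}$.
\end{construction}

\begin{defn}
A {\em tower} is a chain $\bZ=\phi\bY^t$ with $\phi\in\Aut(M)$, together with the labeling of $\pi_0Z_0$ by $N_0$ induced by $\phi$. We let $\cP(\bZ)$ be the diagram $\cP(Z_0)\to\dots\to\cP(Z_r)$. Its first term is a product of copies of $\Perf\FF_2$ indexed by $N_0$. We let $I(\bZ)$ be the space of equivalences of diagrams $\cP(\bY)\simeq\cP(\bZ)$ that respect this indexing.
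\end{defn}

\begin{prop}\label{prop.tower}
The group $I(\bY)$ is the discrete group $\ZZ$, generated by the shift.
\end{prop}

\begin{proof}
By Recollection~\ref{rec.W}\eqref{W.stab}, we may ignore the factors $T^*[0,1]^{n-d}$. Each arrow of $\cP(\bY)$ is then a stop removal $\cP(X^m)\to\cP(N_d)$ or a $d$-extension $\cP(X^{i-1})\to\cP(X^i)$. All of these are rigid, by Example~\ref{ex.loc}, Proposition~\ref{prop.rigid} and Example~\ref{ex.surface}. The group $\Aut(\Perf\FF_2)$ is the discrete group of shifts. So Lemma~\ref{lem.chain}\eqref{chain.mono} identifies $I(\bY)$ with a subgroup of $\ZZ^{N_0}$, and this subgroup contains the constant functions.

Conversely, let $\Phi\in I(\bY)$, and consider the chain $X^0\subset\dots\subset X^m$ in the surface $N_1$. We claim that on $\cP(X^0)\to\dots\to\cP(X^i)$, the automorphism $\Phi$ is the shift by a locally constant function on $X^i$. This holds for $i=0$.

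Suppose it holds for $i-1$. Let $s'$ and $s''$ be the values of the function on the arcs $P'$ and $P''$ of Example~\ref{ex.surface}. By Lemma~\ref{lem.P}\eqref{P.shift}, $\Phi(T_i)\simeq T_i[s]$ for some $s$. Since $P$ represents $\hom(-,T_i)$ on $\cP(X^{i-1})$, we get
\[
P'[s']\oplus P''[s'']\simeq\Phi(P)\simeq P'[s]\oplus P''[s].
\]
Applying $\hom(P',-)$ and $\hom(P'',-)$ gives $s'=s=s''$. So the function extends across the handle to $X^i$. The corresponding shift agrees with $\Phi$ on $\cP(X^0)$, hence on the whole chain by Lemma~\ref{lem.chain}\eqref{chain.mono}. This proves the claim. Since $X^m$ is connected, the element of $\ZZ^{N_0}$ defined by $\Phi$ is constant.
\end{proof}

For any tower $\bZ=\phi\bY^t$, a graded lift of $\phi$ and the trivial inclusions give a point of $I(\bZ)$. Its effect on the last term $\cP(M)$ is $\phi_*$. So $I(\bZ)$ is a $\ZZ$-torsor, and $I(\bZ)/\ZZ$ is contractible.

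\subsection{The poset of towers}

\begin{notation}
Write $\bZ\Subset\bZ'$ if $Z_j\Subset Z_j'$ for all $j$, compatibly with the labelings. We use the same notation for images of towers under homeomorphisms. For towers, write $\bZ<\bZ'$ if in addition each $\cP(Z_j)\to\cP(Z_j')$ is an equivalence. Let $\cZ$ be the resulting poset of towers.
\end{notation}

\begin{lemma}\label{lem.sandwich}
For $0<t\leq1/2$, there is a symmetric open neighborhood $V_t$ of the identity in $\Abar(M)$ such that $v\bY\Subset\bY^t$ for all $v\in V_t$, and $v\bY<\bY^t$ for all $v\in V_t\cap\Aut(M)$.
\end{lemma}

\begin{proof}
The conditions $\bY^{-t}\Subset v\bY\Subset\bY^t\Subset v\bY^{2t}$ are open and hold at the identity. Choose $V_t$ on which they hold. If $v\in\Aut(M)$, all four chains consist of subsectors. The composite of the first two inclusions is trivial, and so is the composite of the last two. The functors induced by the middle inclusion thus have both right and left inverses.
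\end{proof}

\begin{defn}
For $\bZ\in\cZ$, let $U_\bZ$ be the set of $h\in\Abar(M)$ such that $h\bY\Subset\bZ$, and such that $\phi\bY<\bZ$ for all $\phi\in\Aut(M)$ in some neighborhood of $h$.
\end{defn}

These sets are open, and they increase with $\bZ$.

\begin{lemma}\label{lem.cover}
The map $\hocolim_{\bZ\in\cZ}U_\bZ\to\Abar(M)$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Fix $h\in\Abar(M)$. By Recollection~\ref{rec.svk}, it suffices to show that $\cZ_h=\{\bZ:h\in U_\bZ\}$ is cofiltered. Lemma~\ref{lem.sandwich} gives
\begin{equation}\label{eq.nbhd}
\phi V_t\subset U_{\phi\bY^t}\qquad\text{for all }\phi\in\Aut(M).
\end{equation}
So $\phi\bY^t\in\cZ_h$ whenever $\phi\in hV_t\cap\Aut(M)$. Such $\phi$ exist by density, and hence $\cZ_h$ is non-empty.

Let $\bZ,\bZ'\in\cZ_h$. By compactness, $h\bY^t\Subset\bZ$ and $h\bY^t\Subset\bZ'$ for some small $t>0$. Choose $\phi\in hV_t\cap\Aut(M)$ so close to $h$ that $\phi\bY^t\Subset\bZ,\bZ'$ and $\phi\bY<\bZ,\bZ'$. Since $\phi\bY<\phi\bY^t$, the two-out-of-three property gives $\phi\bY^t<\bZ,\bZ'$. This is a common lower bound in $\cZ_h$.
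\end{proof}

\subsection{Proof of Theorem~\ref{thm.B}}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
A relation $\bZ<\bZ'$ induces an equivalence $\cP(\bZ)\to\cP(\bZ')$ which is the identity on the last term. So $I$ is a functor on $\cZ$, and evaluation on the last term is a natural, $\ZZ$-equivariant map $I(\bZ)\to\Aut(\cP(M))$. Using Lemma~\ref{lem.cover} and the contractibility of $I(\bZ)/\ZZ$, we obtain
\[
\Abar(M)\xleftarrow{\ \sim\ }\hocolim_{\cZ}U_\bZ\longrightarrow|\cZ|\xleftarrow{\ \sim\ }\hocolim_{\cZ}I(\bZ)/\ZZ\longrightarrow\Aut(\cP(M))/\ZZ.
\]
This is the desired map. A graded automorphism $\psi$ acts on $\cZ$, carries $U_\bZ$ to $U_{\psi\bZ}$, and maps $I(\bZ)$ to $I(\psi\bZ)$ by postcomposition. So every arrow is equivariant, by Recollection~\ref{rec.W}\eqref{W.functor}.

On $U_\bZ$, the map factors through the vertex $\bZ$. Hence the induced function to $\pi_0\Aut(\cP(M))/\ZZ$ is locally constant. Its value on $U_{\phi\bY^t}$ is the class of $\phi_*$, and this open set contains $\phi$ by~\eqref{eq.nbhd}. The function therefore agrees with the pushforward homomorphism on the dense subgroup $\Aut(M)$. It follows that it is a homomorphism, and that all of its values preserve $\cW(M)$. So the map lands in $\Aut(\cW(M))/\ZZ$.
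\end{proof}

\begin{example}\label{ex.circle}
Let $\phi_s$ be a smooth loop of graded automorphisms, cylindrical outside a common compact set. Let $T$ be a thimble of $M$; we may assume $T\Subset Y_{r-1}$. Over a short time interval, $\phi_s$ stays in one $U_\bZ$, so $\phi_s(T)$ stays in $Z_{r-1}$. There its only automorphism is the identity. So the isomorphisms between the $\phi_s(T)$ given by our construction are the continuation isomorphisms.

For the rotation of $T^*S^1$, take a thimble isotopic to a cotangent fiber. The loop then acts on it by $x^{\pm1}\in\FF_2[x,x^{-1}]$, as in the corresponding example in~\cite{OT}. In particular, the map of Theorem~\ref{thm.B} is non-trivial on $\pi_1$.
\end{example}

\begin{thebibliography}{GPS24}
\bibitem[AGV26]{AGV} M. Abouzaid, Y. Groman and U. Varolgunes, {\em Fukaya category with supports}, arXiv:2609.35565.
\bibitem[DK18]{DK} T. Dyckerhoff and M. Kapranov, {\em Triangulated surfaces in triangulated categories}, J. Eur. Math. Soc. 20 (2018).
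\bibitem[FSS07]{FSS} K. Fukaya, P. Seidel and I. Smith, {\em The symplectic geometry of cotangent bundles from a categorical viewpoint}, arXiv:0705.3450.
\bibitem[Gir02]{Giroux} E. Giroux, {\em G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM, Beijing, 2002.
\bibitem[GP17]{GP} E. Giroux and J. Pardon, {\em Existence of Lefschetz fibrations on Stein and Weinstein domains}, Geom. Topol. 21 (2017).
\bibitem[GPS20]{GPS1} S. Ganatra, J. Pardon and V. Shende, {\em Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES 131 (2020).
\bibitem[GPS24]{GPS2} S. Ganatra, J. Pardon and V. Shende, {\em Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024).
\bibitem[Hap89]{Happel} D. Happel, {\em Hochschild cohomology of finite-dimensional algebras}, Lecture Notes in Math. 1404, Springer, 1989.
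\bibitem[HS26]{HS} M. Hu and V. Shende, {\em Symplectomorphism invariance of the wrapped Fukaya category}, arXiv:2610.37808.
\bibitem[Jan21]{J1} A. Jannaud, {\em Dehn--Seidel twist, $C^0$ symplectic topology and barcodes}, arXiv:2101.07878.
\bibitem[Jan22]{J2} A. Jannaud, {\em Free subgroup of the $C^0$ symplectic mapping class group}, arXiv:2211.05570.
\bibitem[LST21]{LST} O. Lazarev, Z. Sylvan and H. L. Tanaka, {\em The $\infty$-category of stabilized Liouville sectors}, arXiv:2110.11754.
\bibitem[Lur17]{Lurie} J. Lurie, {\em Higher Algebra}, 2017.
\bibitem[OT19]{OT} Y.-G. Oh and H. L. Tanaka, {\em Continuous and coherent actions on wrapped Fukaya categories}, arXiv:1911.00349.
\bibitem[Sei08]{Seidel} P. Seidel, {\em Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.
\bibitem[To\"e07]{Toen} B. To\"en, {\em The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).
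\bibitem[Wei99]{Weiss} M. Weiss, {\em Embeddings from the point of view of immersion theory I}, Geom. Topol. 3 (1999).
\end{thebibliography}

\end{document}
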